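\documentclass[11pt]{amsart}

\usepackage{amsmath, amsthm, amssymb, fullpage}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\rM}{\mathrm{M}}
\newcommand{\s}{\mathrm{s}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\SL}{SL}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{mainth}{Theorem}

\numberwithin{equation}{section}

\begin{document}

\title[Constant maps and the loci destabilized by iteration]
{Constant maps and the dimensions of the loci destabilized by iteration of rational functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{dynamical moduli, iterate maps, semistability, holes and depths, dimension}


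\begin{abstract}
Let $k$ be an algebraically closed field of any characteristic, and let $d,n\ge2$.
Okuyama has shown that the semistable degenerate rational functions of degree $d$
whose $n$th iterate is defined and unstable form a locus of codimension $d$,
as Kiwi and Nie had expected, and has computed the dimension of its image in the
compactified dynamical moduli space. We give a short proof of this theorem,
including the five exceptional pairs $(d,n)$. We enlarge the locus to a closed set,
cover that set by $\lfloor d/2\rfloor$ irreducible unions of linear spaces, and obtain
the upper bound by testing one constant map in each union.
No non-archimedean analysis is needed.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

\subsection{Coefficient formulation of dynamical moduli}

Let $k$ be an algebraically closed field of arbitrary characteristic, and fix
integers $d,n\ge2$. Let $V_d$ be the space of pairs $F=(P,Q)$ of forms of degree $d$
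in $k[X,Y]$, and use the coordinate $z=X/Y$ on $\bP^1$. The rational functions $P/Q$
of degree $d$ form an open subset of $\bP(V_d)=\bP^{2d+1}$.

For any $f=[F]\in\bP^{2d+1}$, write $F=H\cdot G$ with $H=\gcd(P,Q)$, and let
$g:\bP^1\to\bP^1$ be the possibly constant map defined by $G$.
The zeros of $H$ are the \emph{holes} of $f$, and $\delta(z):=\ord_zH$ is the
\emph{depth} of $z\in\bP^1$. Let $m(z)$ be the local degree of $g$ at $z$, with
$m\equiv0$ if $g$ is constant. Thus
\begin{gather}
 \sum_{z\in\bP^1}\delta(z)=d-\deg g\quad\text{and}\quad m(z)\le\deg g.\label{eq:total}
\end{gather}
The group $\SL_2$ acts on $V_d$ by conjugation. We write
$q:(\bP^{2d+1})^{\mathrm{ss}}\to\overline{\rM}_d$ for the GIT quotient of the semistable
locus, which is Silverman's compactified dynamical moduli space \cite{Silverman98}.

\subsection{Dimensions of the loci destabilized by iteration}

Let $F^n\in V_{d^n}$ be the $n$-fold composite of $F$. The iterate $f^n:=[F^n]$ is
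defined outside DeMarco's locus \cite{DeMarco05}
\begin{gather*}
 I(d):=\{f\in\bP^{2d+1}:g\text{ is constant and its value is a hole of }f\}.
\end{gather*}
We study
\begin{gather*}
 C_{d,n}:=\{f\in\bP^{2d+1}\setminus I(d):f\text{ is semistable and }f^n\text{ is unstable}\}.
\end{gather*}
Over $\bC$, Kiwi and Nie \cite{KN23} introduced this locus to describe the
indeterminacy of iteration on $\overline{\rM}_d$. They predicted that it has codimension
$d$ and that its image has dimension $d-2$ \cite[Remark 3.5]{KN23}.
Okuyama proved the first prediction and corrected the second, as follows.

\begin{mainth}[{Okuyama \cite[Theorem 1]{Okuyama}}]\label{th:main}
Let $d,n\ge2$.
\begin{enumerate}[(i)]
\item The locus $C_{d,n}$ has dimension $d+1$, that is, codimension $d$ in $\bP^{2d+1}$.
\item We have $\dim q(C_{d,n})\le d-2$, with equality for every even $d$.
For odd $d\ge5$, equality holds if and only if $(4/d)^n<1/(d-3)$.
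This condition fails for exactly five pairs $(d,n)$, and for them the dimensions are
\begin{gather*}
 \begin{array}{|c|ccccc|}
 \hline
 (d,n)&(5,2)&(5,3)&(7,2)&(9,2)&(11,2)\\
 \hline
 \dim q(C_{d,n})&0&1&1&6&8\\
 \hline
 \end{array}\,.
\end{gather*}
\end{enumerate}
\end{mainth}

In \cite{Okuyama}, the points of $\bP^{2d+1}$ are identified with the intrinsic
reduction data of rational functions $\phi$ over a non-archimedean field with residue
field $k$. There $C_{d,n}$ consists of the data outside $I(d)$ for which the Gauss point
lies in the minimal resultant locus of $\phi$ but not in that of $\phi^n$.
This is the same set as ours. Indeed, the Gauss point lies in the minimal resultant locus
exactly when the coefficient reduction is semistable \cite[Theorem C]{Rumely17},
and reduction commutes with iteration outside $I(d)$.

Our aim is a simpler proof of Theorem \ref{th:main}; we do not treat the other results
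of \cite{Okuyama}. The main change is in the upper bound. Okuyama stratifies by the
degree of $g$, and his parameter count gives $d+2$ on some strata. To gain one more
dimension, he proves that a distinguished hole is periodic, and then finds in each such
stratum a function for which it is not. We need neither the stratification nor the
periodicity. We enlarge $C_{d,n}$ to a \emph{closed} set $Z$, and cover $Z$ by
irreducible varieties of dimension $\le d+2$ that are large enough to contain
constant maps. A single constant map in each variety shows that it does not lie in $Z$.

The closedness of $Z$ also disposes of the strictly semistable points, in place of an
analysis along a segment of the Berkovich line. Every other dimension that we need
comes from one count of vanishing coefficients, Lemma \ref{th:count}.

Several ingredients are borrowed. Lemma \ref{th:depth} is a version of the
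depth--multiplicity inequality of Kiwi--Nie \cite[\S3]{KN23}; see also
\cite[Lemma 3.1]{Okuyama} and, for constant $g$, \cite[\S2]{Nie}.
The families that give the lower bounds are Okuyama's, except for the one used for odd
$d$ in Proposition \ref{th:lower}, which extends the degenerate polynomials of
\cite[\S3]{DeMarco07}. The five exceptional pairs still require a finite check, and our
numerical estimates there are adapted from \cite[\S6]{Okuyama}. We prove all of these below.

Section \ref{sec:background} contains the standard facts that we use, and Section
\ref{sec:key} two lemmas. Part (i) of Theorem \ref{th:main} is proved in
Section \ref{sec:coeff}, and part (ii) in Sections \ref{sec:moduli} and \ref{sec:exceptional}.

\section{Background}\label{sec:background}

\subsection{The numerical criterion}

The following facts hold in every characteristic \cite{MFK94,Seshadri77,Silverman98}.
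A point is unstable if and only if all homogeneous invariants of positive degree vanish
at it. The morphism $q$ is constant on orbits, and its fiber through a stable point is
the orbit of that point, which has dimension $3$.

By \cite[Proposition 2.2]{Silverman98}, $f$ is unstable (resp.\ not stable) if and only
if some conjugate $[P:Q]$ of $f$ has
$\min\{2\ord_0P-1,\,2\ord_0Q+1\}>d$ (resp.\ $\ge d$). This minimum is the value at $0$ of
\begin{gather*}
 h(z):=\begin{cases}
 2\delta(z)+1&\text{if }g(z)=z,\\
 2\delta(z)-1&\text{otherwise}.
 \end{cases}
\end{gather*}
Hence, as in \cite[\S3]{DeMarco07},
\begin{gather}
 f\text{ is semistable}\Leftrightarrow\max h\le d,\qquad
 f\text{ is stable}\Leftrightarrow\max h<d.\label{eq:git}
\end{gather}
Since $h$ takes odd values, the two notions agree for even $d$.

\subsection{Depths of iterates}

Let $f\notin I(d)$. Write $\delta_j$ and $h_j$ for the functions $\delta$ and $h$ of $f^j$,
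and set $\delta_0\equiv0$. Homogeneity gives $F^{j+1}=H^{d^j}\cdot(F^j\circ G)$.
By induction, the map induced by $f^j$ is $g^j$, and comparing orders of vanishing gives
DeMarco's formula \cite[Lemma 2.2]{DeMarco05} in the form
\begin{gather}
 \delta_{j+1}(z)=d^j\delta(z)+m(z)\,\delta_j(g(z)).\label{eq:rec}
\end{gather}
In particular, if $g(z)=z$, $a:=\delta(z)\ge1$, and $m:=m(z)$, then
\begin{gather}
 \delta_n(z)=a\sum_{j=0}^{n-1}d^{n-1-j}m^j=a\,\frac{d^n-m^n}{d-m},
 \quad\text{so}\quad
 h_n(z)>d^n\Leftrightarrow\Bigl(\frac md\Bigr)^n\le\frac{2a+m-d}{2a}.\label{eq:fixed}
\end{gather}

\subsection{A closed set containing $C_{d,n}$}

Let $Z\subset\bP^{2d+1}$ be the set of all $[F]$ such that every homogeneous invariant of
positive degree on $V_{d^n}$ vanishes at $F^n$. The map $F\mapsto F^n$ is polynomial and
equivariant, so $Z$ is closed and invariant under conjugation. It consists of $I(d)$,
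where $F^n=0$, and of those $f\notin I(d)$ for which $f^n$ is unstable.
So $C_{d,n}$ is an open subset of $Z$.

\section{Key computations of depths and dimensions}\label{sec:key}

\begin{lemma}\label{th:depth}
If $f\notin I(d)$ and $2\delta(z)+m(z)\le d$ for every $z\in\bP^1$, then $f\notin Z$.
\end{lemma}

\begin{proof}
If $g$ is constant, then $2\delta_n=2d^{n-1}\delta\le d^n$, and the only fixed point of
$g^n$ is not a hole. If $g$ is non-constant, then $2\delta_j<d^j$ on $\bP^1$ for all
$j\ge0$, by induction: \eqref{eq:rec} gives
$2\delta_{j+1}(z)<d^j(2\delta(z)+m(z))\le d^{j+1}$.
In both cases $\max h_n\le d^n$, so $f^n$ is semistable.
\end{proof}

Let $a,m\ge1$ and $b\ge0$ be integers with $a+m+b\le d$. Consider those $f$ that have a
point $z$ with $\delta(z)=a$ and $m(z)=m$. Among them, we define three sets by a further
condition on $z$:
\begin{align*}
 \cF(a,m):&\quad g(z)=z;\\
 \cN(a,m,b):&\quad g(z)\ne z\text{ and }\delta(g(z))=b;\\
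 \cP(a,m,b):&\quad g(z)\ne z,\ \delta(g(z))=b,\text{ and }g^2(z)=z.
\end{align*}
A superscript $\circ$ means that, in addition, $f$ has no hole outside $\{z,g(z)\}$.
All these sets are invariant under conjugation and disjoint from $I(d)$.

\begin{lemma}\label{th:count}
With or without the superscript $\circ$, the sets $\cF(a,m)$, $\cN(a,m,b)$, and $\cP(a,m,b)$
have the respective dimensions
\begin{gather*}
 2d+2-2a-m,\qquad 2d+3-2a-m-2b,\qquad 2d+2-2a-m-2b.
\end{gather*}
\end{lemma}

\begin{proof}
First prescribe $(z,g(z))$ to be $(0,0)$ for $\cF$, and $(0,\infty)$ for $\cN$ and $\cP$.
With or without $\circ$, we obtain open subsets of the linear spaces
\begin{gather*}
 [X^{a+m}{*}:X^a{*}],\qquad
 [X^aY^b{*}:X^{a+m}Y^b{*}],\qquad
 [X^aY^{b+1}{*}:X^{a+m}Y^b{*}],
\end{gather*}
where each $*$ is an arbitrary form of the appropriate degree. These spaces have
codimensions $2a+m$, $2a+m+2b$, and $2a+m+2b+1$ in $\bP^{2d+1}$.
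The open subsets are non-empty: the first contains $[X^{a+m}(X+Y)^{d-a-m}:X^aY^{d-a}]$,
and the other two contain $[X^aY^{d-a}:X^{a+m}Y^b(X+Y)^{d-a-m-b}]$.
Now let $(z,g(z))$ vary. This adds $1$ to the dimension for $\cF$ and $2$ for $\cN$ and
$\cP$, because $z$ is a hole and each $f$ has only finitely many holes.
\end{proof}

\section{Proof of Theorem \ref{th:main}(i)}\label{sec:coeff}

\begin{proposition}\label{th:upper}
$\dim Z\le d+1$.
\end{proposition}

\begin{proof}
For an integer $1\le a\le d/2$ and points $z$ and $w=[w_0:w_1]$ of $\bP^1$, set
\begin{gather*}
 L_a(z,w):=\bigl\{[P:Q]:\ \ord_zP\ge a,\ \ \ord_zQ\ge a,\ \ \ord_z(w_1P-w_0Q)\ge d+1-a\bigr\}.
\end{gather*}
These are $a+(d+1-a)=d+1$ independent linear conditions. So the spaces $L_a(z,w)$ are the
fibers of a $\bP^d$-bundle over $\bP^1\times\bP^1$, and their union $W_a\subset\bP^{2d+1}$
is closed, irreducible, and of dimension $\le d+2$.

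\emph{The varieties $W_a$ cover $Z$.} Let $f\in Z$. If $g\equiv w$, then $w_1P-w_0Q=0$, so
$f\in L_1(z,w)$ for any hole $z$. Otherwise Lemma \ref{th:depth} gives a point $z$ with
$2\delta(z)+m(z)\ge d+1$, which is a hole since $m(z)\le d$.
Put $w=g(z)$ and $a=\min\{\delta(z),\lfloor d/2\rfloor\}$. Then
\begin{gather*}
 \ord_z(w_1P-w_0Q)=\delta(z)+m(z)\ge d+1-a.
\end{gather*}
The inequality is clear if $a=\delta(z)$, and otherwise $\delta(z)+m(z)\ge a+2\ge d+1-a$.
So $f\in W_a$.

\emph{No $W_a$ is contained in $Z$.} Choose a form $H$ of degree $d$ with a zero of order
$a$ at $0$, all other zeros simple, and no zero at $\infty$.
The constant map $[H:0]$ belongs to $L_a(0,\infty)$, and by Lemma \ref{th:depth} it does
not belong to $Z$.

Hence $Z$ is the finite union of the sets $Z\cap W_a$. Each is a proper closed subset of
the irreducible variety $W_a$, so has dimension $\le d+1$.
\end{proof}

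\begin{proposition}\label{th:lower}
$\dim C_{d,n}\ge d+1$.
\end{proposition}

\begin{proof}
We take $\cP^\circ(d/2,1,0)$ for even $d$, and $\cF^\circ((d-1)/2,2)$ for odd $d$.
Both have dimension $d+1$ by Lemma \ref{th:count}, and consist of semistable points by
\eqref{eq:git}. It remains to see that $h_n(z)>d^n$ at the hole $z$.

For even $d$, two applications of \eqref{eq:rec} give $\delta_n(z)\ge d^n/2+\delta_{n-2}(z)$.
This suffices, because $g^2(z)=z$ when $n=2$, and $\delta_{n-2}(z)\ge1$ when $n\ge3$.
For odd $d$, the condition in \eqref{eq:fixed} reads $(2/d)^n\le1/(d-1)$, which holds
because $4(d-1)\le d^2$.
\end{proof}

Since $C_{d,n}\subset Z$, the two propositions prove Theorem \ref{th:main}(i).

\section{Proof of Theorem \ref{th:main}(ii): the non-exceptional cases}\label{sec:moduli}

\begin{lemma}[{cf.\ \cite[Lemma 5.1]{Okuyama}}]\label{th:strict}
All points of $Z$ that are semistable but not stable have the same image under $q$.
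\end{lemma}

\begin{proof}
Let $f=[P:Q]$ be such a point. Then $d=2r+1$ is odd, and after a conjugation $h(0)=d$.
This says that $\ord_0P\ge r+1$ and $\ord_0Q\ge r$, with at least one equality.
So the conjugates
\begin{gather*}
 f_t=\bigl[t^{-r-1}P(tX,Y):t^{-r}Q(tX,Y)\bigr],\quad t\in k^\times,
\end{gather*}
of $f$ specialize at $t=0$ to $f_0=[\alpha X^{r+1}Y^r:\beta X^rY^{r+1}]$ for some
$(\alpha,\beta)\ne(0,0)$. This point is semistable by \eqref{eq:git}, so $q(f)=q(f_0)$.
It lies in $Z$, because $Z$ is closed and invariant.

If $\alpha\beta\ne0$, then $f_0$ has $m\equiv1$ and all depths $\le r$, which contradicts
Lemma \ref{th:depth}. Hence $f_0$ is $[X^{r+1}Y^r:0]$ or $[0:X^rY^{r+1}]$, and these two
points are conjugate by $z\mapsto1/z$.
\end{proof}

Let $C_{d,n}^{\s}$ be the set of stable points of $C_{d,n}$. It is a union of
$3$-dimensional fibers of $q$. As $C_{d,n}\ne\emptyset$, Lemma \ref{th:strict} yields
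\begin{gather}
 \dim q(C_{d,n})=
 \begin{cases}
 \dim C_{d,n}^{\s}-3&\text{if }C_{d,n}^{\s}\ne\emptyset,\\
 0&\text{otherwise}.
 \end{cases}\label{eq:quot}
\end{gather}
By part (i), this is always $\le d-2$. For even $d$ we have $C_{d,n}^{\s}=C_{d,n}$, so equality holds.

Let $d\ge5$ be odd and $(4/d)^n<1/(d-3)$. The set $\cF^\circ((d-3)/2,4)$ has dimension
$d+1$, and it lies in $C_{d,n}^{\s}$ by \eqref{eq:git} and \eqref{eq:fixed}.
So equality holds again.

Finally, for $n=2$ the condition $(4/d)^n<1/(d-3)$ reads $(d-4)(d-12)>0$, and its left side
decreases with $n$. It holds for $(d,n)=(5,4),(7,3),(9,3),(11,3)$ and fails for $(5,3)$.
So for odd $d\ge5$ it fails exactly for the five pairs in Theorem \ref{th:main}.

\section{Proof of Theorem \ref{th:main}(ii): the five exceptional cases}\label{sec:exceptional}

By \eqref{eq:quot}, the following proposition gives the table in Theorem \ref{th:main}.
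Every entry of the table is less than $d-2$, so this completes the proof of the theorem.

\begin{proposition}
We have $C_{5,2}^{\s}=\emptyset$, $\dim C_{5,3}^{\s}=\dim C_{7,2}^{\s}=4$, and
$\dim C_{d,2}^{\s}=d$ for $d=9,11$.
\end{proposition}

\begin{proof}
The lower bounds follow from Lemma \ref{th:count} and the inclusions
\begin{gather*}
 \cP^\circ(2,2,1)\subset C_{5,3}^{\s},\qquad
 \cP^\circ(3,2,2)\subset C_{7,2}^{\s},\qquad
 \cF^\circ((d-3)/2,5)\subset C_{d,2}^{\s}\quad(d=9,11).
\end{gather*}
Indeed, these sets consist of stable points by \eqref{eq:git}. By \eqref{eq:rec},
the first has $\delta_3(z)\ge50+2(5+2)=64$, so $h_3(z)>125$. The second has
$\delta_2(z)=21+4$ and $g^2(z)=z$, so $h_2(z)>49$. The third satisfies the condition in
\eqref{eq:fixed}, since $25(d-3)\le2d^2$ for $d=9,11$.

For the upper bounds, let $(d,n)$ be one of the five pairs and let $f\in C_{d,n}^{\s}$.
By stability, all depths are $\le(d-1)/2$, so $g$ is non-constant by Lemma \ref{th:depth}.
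Choose $z$ with $h_n(z)>d^n$. As $d$ is odd, $\delta_n(z)>d^n/2$.
Put $a=\delta(z)$, $m=m(z)$, and $b=\delta(g(z))$. In each of the following cases, we place
$f$ in one of finitely many sets of at most the asserted dimension.

(a) \emph{Suppose $g(z)=z$.} Then $1\le a\le(d-3)/2$ and $m\le d-a$, so \eqref{eq:fixed} gives
\begin{gather*}
 \delta_n(z)\le d^n-(d-a)^n\le d^n-\Bigl(\frac{d+3}{2}\Bigr)^n.
\end{gather*}
For $(d,n)=(5,2),(5,3),(7,2)$, the right side is $9,61,24$, which is less than $d^n/2$.
So $n=2$ and $d\in\{9,11\}$. If $2a+m\le d+1$, then
\begin{gather*}
 \delta_2(z)=a(d+m)\le a(2d+1-2a)\le\frac{(d-3)(d+4)}{2}<\frac{d^2}{2},
\end{gather*}
a contradiction. Hence $2a+m\ge d+2$, and $f$ lies in a set $\cF(a,m)$ of dimension $\le d$.

(b) \emph{Suppose $g(z)\ne z$ and $n=2$.} Then $da+mb>d^2/2$ with $a,b<d/2$.
This forces $b\ge1$ and $2a+m\ge d+1$, and hence $a\ge1$.
So $f$ lies in a set $\cN(a,m,b)$ of dimension $\le d$, which settles $d=9,11$.
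Moreover $m+b\le d-a$ by \eqref{eq:total}, so
\begin{gather*}
 \delta_2(z)=da+mb\le da+\frac{(d-a)^2}{4}=\frac{(d+a)^2}{4}\le\frac{(3d-1)^2}{16}.
\end{gather*}
For $d=5$ the right side is $49/4<25/2$, so $C_{5,2}^{\s}=\emptyset$.
For $d=7$ it is $25$, so equality holds throughout and $(a,m,b)=(3,2,2)$.
Then $h_2(z)>49$ requires $g^2(z)=z$, so $f\in\cP(3,2,2)$, which has dimension $4$.

(c) \emph{Suppose $g(z)\ne z$ and $(d,n)=(5,3)$.} Put $e=\deg g$, $m'=m(g(z))$, and
$c=\delta(g^2(z))$. Then $m,m'\le e$, $c\le2$, $a+b+e\le5$, and
\begin{gather*}
 63\le\delta_3(z)=25a+m(5b+m'c)\le25a+e(25-5a-3e)\le25a+\frac{(25-5a)^2}{12}.
\end{gather*}
The right side is less than $59$ for $a\le1$. So $a=2$, $b+e\le3$, and
$m(5b+m'c)\ge13$, which excludes $e=1$.

If $e=2$, the last inequality forces $b=1$, $m=2$, and $c>0$. Then $g^2(z)$ is one of the
two holes $z$ and $g(z)$. It is not $g(z)$, whose only preimage is $z$.
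So $f\in\cP(2,2,1)$, which has dimension $4$.

If $e=3$, then $z$ is the only hole, and the same inequality forces $g^2(z)=z$ and $m=m'=3$.
So $f$ is conjugate to $[X^2Y^3:X^5]$, whose orbit has dimension $3$.
\end{proof}

\end{document}
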